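# Growing Leech trees from the diameter: a short reduction for order 18

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghodsi and Meng proved by large computer searches that there is no Leech tree of order 18. We give a simpler reduction of this theorem to a finite computation. Every Leech tree can be grown from its diameter by repeatedly realizing the *largest* missing distance. The proof takes a page, and the resulting program has about forty lines, with no case division or isomorphism testing. **The program has not been run, so this paper falls short of a complete new proof for order 18.** From the same starting point we prove, without a computer, that there are only finitely many Leech trees of any given unweighted diameter.

## 1. Introduction

A *Leech tree* of order $n$ is a tree on $n$ vertices with positive integer edge weights whose $N=\binom n2$ pairwise distances are exactly $1,2,\dots,N$.

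### Known results

Leech [4] found five such trees, of orders $2,3,4,4,6$. Taylor [9] proved that the order must be a square or a square plus two. Székely, Wang and Zhang [8] excluded orders 9 and 11, and conjectured that there are only finitely many Leech trees. Calhoun, Ferland, Lister and Polhill [1] excluded order 16. Luo and Yu [5] proved finiteness for unweighted diameter 4.

Order 18 was excluded in September 2026 by two independent computations.

- Ghodsi [2] grows a forest in which each new edge weight is the least missing distance. The proof uses eight initial configurations, a parity test, a path-length bound, an exact-cover test and reduction by forest automorphisms. The search visits 8,567,320,605 nodes in 39,672 pieces.
- Meng [6] also generates forced forests, in a search of 59,779,854,336 nodes. That paper further excludes spiders of every order at least five.

My account of [5] and [6] is based on their abstracts.

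### What is new

**Theorem A.** *Let $n\ge3$. The recursion of Section 2 terminates. Its outputs are exactly the Leech trees of order $n$, and each isomorphism class is output twice.*

Section 3 gives the entire program and proves that it implements this recursion. Thus there is no Leech tree of order 18 if and only if the program prints no tree. The reduction covers all tree shapes and uses no earlier result on Leech trees. A constructed tree is discarded only if it repeats a distance or has too many vertices.

**Theorem B.** *Suppose that no path in a Leech tree of order $n$ contains more than $b$ vertices of degree at least three. Then*
$$n<2e^{24b+40}.$$

This extends the finiteness theorem of Luo and Yu from diameter 4 to every fixed unweighted diameter.

### What is not proved

I have not executed the program. Theorem A and the results of [2, 6] together imply that it prints no tree, but that inference is not an independent proof. One completed run is the missing step. I also prove no improvement on the node counts of [2, 6]. Theorem B is unconditional, but its constant is too large to say anything about order 18.

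### Sources of the ideas

Placing a point so that it realizes the largest unexplained distance is the backtracking rule of Skiena, Smith and Lemke [7] for points on a line. Theorem A adapts that rule to trees of unknown shape. The last step in the proof of Theorem B is Erdős's argument for infinite Sidon sequences [3, Chapter II, §3]. Lemma 1(a) is a standard fact about trees.

## 2. The recursion

We regard an edge of weight $w$ as a segment of length $w$. A *point* of a weighted tree is a vertex or an interior point of an edge. The *distances of the tree* are the distances between its distinct vertices.

Suppose the largest distance is $N=d(u,v)$. Let $c$ be the midpoint of the path from $u$ to $v$, and for each point $x$ put
$$\varepsilon(x)=\max\{d(x,u),d(x,v)\}.$$

**Lemma 1.**

(a) *For all points $x,y$, we have $\varepsilon(x)=d(x,c)+N/2$ and $d(x,y)\le\varepsilon(x)$.*

(b) *If the distances of the tree are distinct, then $u,v$ are the only two vertices that share a value of $\varepsilon$.*

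*Proof.* (a) At least one of the paths from $x$ to $u$ and from $x$ to $v$ passes through $c$. This gives the formula. Since $\varepsilon(y)\le N$, the formula gives $d(y,c)\le N/2$. Hence
$$d(x,y)\le d(x,c)+d(c,y)\le\varepsilon(x).$$

(b) Suppose $x\ne y$ and $\varepsilon(x)=\varepsilon(y)$. Then $d(x,x')=d(y,y')>0$ for some $x',y'\in\{u,v\}$. Distinctness gives $\{x,x'\}=\{y,y'\}$, so $x=y'$ and $y=x'$. ∎

Fix $n\ge3$ and $N=\binom n2$. A **stage** is a tree $S$ with positive integer weights and an ordered pair of vertices $(u,v)$ such that:

- $S$ has at most $n$ vertices;
- the distances of $S$ are distinct, and the largest is $d(u,v)=N$.

A stage with $n$ vertices has $N$ distinct distances in $\{1,\dots,N\}$, so it is a Leech tree.

Let $S$ be a stage with fewer than $n$ vertices. Let $D=D(S)$ be the largest element of $\{1,\dots,N\}$ that is not a distance of $S$. Let $p$ be a point of $S$ at integer distance from $u$, with $\varepsilon(p)\le D$. Form a tree $S[p]$ as follows.

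1. If $p$ is not a vertex, make it one by subdividing its edge.
2. If $\varepsilon(p)<D$, attach a new leaf to $p$ by an edge of weight $D-\varepsilon(p)$.

If $p$ was already a vertex, then $\varepsilon(p)$ is a distance of $S$, so $\varepsilon(p)\ne D$. Thus $S[p]$ always has one or two new vertices, and one of them has $\varepsilon=D$. By Lemma 1(a), no distance of $S[p]$ exceeds $N$.

> **The recursion.** Start with a single edge $uv$ of weight $N$. At a stage with $n$ vertices, output it. At any other stage $S$, visit $S[p]$ for every $p$ such that $S[p]$ is a stage.

*Proof of Theorem A.* Each step has finitely many choices and adds a vertex, so the recursion terminates. Every output is a Leech tree.

Conversely, let $T$ be a Leech tree of order $n$, and name the ends of its longest path $u$ and $v$. Say that $S$ *lies in* $T$ if it is a metric subtree of $T$ with the same $u,v$, and every vertex of $S$ is a vertex of $T$. An edge of $S$ may pass through other vertices of $T$. Any such $S$ is a stage, and the initial edge lies in $T$.

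Suppose $S$ lies in $T$ and has fewer than $n$ vertices. Some two vertices $x,y$ of $T$ are at distance $D=D(S)$. At least one of them, say $x$, is not a vertex of $S$. Lemma 1(a) gives $\varepsilon(x)\ge D$.

On the other hand, $\varepsilon(x)$ is the distance of a pair containing $x$. Distances in $T$ are distinct, so $\varepsilon(x)$ is not a distance of $S$. The maximality of $D$ now gives
$$\varepsilon(x)=D.$$

Let $p$ be the point of $S$ nearest to $x$. Then $p$ is a vertex of $T$. This is clear if $p=x$ or if $p$ is a vertex of $S$. Otherwise $p$ is interior to an edge of $S$, and the path to $x$ leaves $p$ in a third direction, so $p$ has degree at least three in $T$.

The paths from $x$ to $u$ and to $v$ both pass through $p$. Therefore $d(p,x)=D-\varepsilon(p)$. So $S[p]$ is $S$ together with the path from $p$ to $x$, and it lies in $T$. By induction, the recursion reaches $T$.

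It remains to count multiplicities. In any sequence of steps ending at $(T,u,v)$, every stage lies in $T$. The step from $S$ creates a vertex $x$ with $\varepsilon(x)=D(S)<N$. Lemma 1(b) determines $x$, and $p$ must be the point of $S$ nearest to it. So the sequence is unique.

An automorphism of the weighted tree $T$ fixes every unordered pair of vertices. Since $n\ge3$, it fixes every vertex. The two orderings of $u,v$ therefore give exactly two sequences. ∎

**Example.** Take $n=4$, and identify the initial edge with $[0,6]$. Then $D=5$, and up to reflection $p\in\{1,2,3\}$.

- The choice $p=3$ repeats the distance 3.
- The choice $p=2$ attaches a leaf of weight 1, giving the star with weights $1,2,4$.
- The choice $p=1$ gives distances $1,5,6$, so next $D=4$. There is room for one more vertex, which must be the point 2 or the point 4. The first repeats the distance 1. The second gives the path with weights $1,3,2$.

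These are Leech's two trees of order 4.

Two features account for the simplicity of the recursion. First, every stage is connected, so a stage with $k$ vertices already has all $\binom k2$ distances available for testing. Second, every stage after the first has no nontrivial automorphism, so no symmetry reduction is needed.

## 3. The program

The following is a complete C99 program.

```c
#include <stdio.h>
enum { n = 18, N = n*(n-1)/2 };
int d[n][n], up[n], used[N+1];
void grow(int k);

void drop(int k, int m) { while (m--) used[d[k][m]] = 0; }

int add(int k) {
  for (int y = 0; y < k; y++) {
    if (used[d[k][y]]) { drop(k, y); return 0; }
    used[d[y][k] = d[k][y]] = 1;
  }
  return 1;
}

void attach(int k, int p, int D) {
  int t = D - (d[p][0] > d[p][1] ? d[p][0] : d[p][1]);
  if (t == 0) grow(k);
  if (t <= 0 || k == n) return;
  for (int y = 0; y < k; y++) d[k][y] = d[p][y] + t;
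  if (add(k)) { up[k] = p; grow(k+1); drop(k, k); }
}

void grow(int k) {
  if (k == n) {
    for (int b = 1; b < n; b++)
      printf("%d-%d:%d ", b, up[b], d[b][up[b]]);
    puts(""); return;
  }
  int D = N;
  while (used[D]) D--;
  for (int b = 1; b < k; b++) {
    int a = up[b];
    attach(k, b, D);
    for (int j = 1; j < d[a][b]; j++) {
      for (int y = 0; y < k; y++)
        d[k][y] = d[b][y] + (d[b][y] < d[a][y] ? j : -j);
      if (!add(k)) continue;
      up[k] = a; up[b] = k;
      attach(k+1, k, D);
      up[b] = a; drop(k, k);
    }
  }
}

int main(void) { d[1][0] = N; add(1); grow(2); puts("done"); }
```

**Proposition 2.** *The program carries out the recursion of Section 2 and then prints* `done`.

*Proof.* We check that on entry to `grow(k)` the arrays describe a stage on the vertices $0,\dots,k-1$, with $u=0$ and $v=1$, in the following sense:

- `d` is its distance matrix;
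- for $b>0$, `up[b]` is the neighbour of $b$ in the direction of $u$;
- `used` is the indicator of its set of distances.

Global arrays are initialized to zero, so `main` establishes this for $k=2$. Diagonal entries of `d` are never changed.

The call `add(k)` records the distances from a proposed vertex $k$, one at a time. At the first repetition it erases its own marks and fails. The call `drop(k,k)` erases the marks of a successful `add(k)`.

For $k<n$, the `while` loop in `grow` finds $D(S)$. Every point other than $u$ at integer distance from $u$ is either a vertex $b\ge1$ or lies inside a unique edge $ba$, where $a=$ `up[b]`. In the second case its distance $j$ from $b$ satisfies $1\le j<d(a,b)$. The loops visit each such point once. Omitting $u$ is harmless because $\varepsilon(u)=N>D$.

The distance from such an interior point to a vertex $y$ is $d(b,y)+j$ if $y$ is on the $b$ side of the edge, and $d(b,y)-j$ otherwise. The first case occurs exactly when $d(b,y)<d(a,y)$. So `grow` performs step 1 correctly.

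The function `attach` computes $t=D-\varepsilon(p)$ and rejects $t<0$. If $t=0$, it continues without a new leaf. If $t>0$ and there is room for another vertex, it performs step 2. Every new distance is tested by `add`.

All indices into `used` lie in $\{1,\dots,N\}$. Indeed, subdivision does not increase the diameter, and the distances from a new leaf are at most $D$ by Lemma 1(a).

Finally, a call of `grow` or `attach` with first argument $k$ changes no entry of `d` whose indices are both below $k$. Before returning, it restores `used` and the first $k$ entries of `up`. So each choice of $p$ starts from the same stage. ∎

**Corollary 3.** *There is no Leech tree of order 18 if and only if the program's entire output is the line* `done`.

The program can be tested by changing `n`. By Theorem A and the known classification [1], it must print two trees for $n=3$, four for $n=4$, two for $n=6$, and none for the other orders from 5 to 17. These are predictions, not reports of runs.

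## 4. Proof of Theorem B

Let $T$ be a Leech tree of order $n\ge2$ satisfying the hypothesis. Root it at the midpoint $c$ of its diameter. Write $h(x)=d(c,x)$, and let $x\wedge y$ be the last common point of the paths from $c$ to $x$ and to $y$. Then
$$d(x,y)=h(x)+h(y)-2h(x\wedge y).\tag{1}$$

### Step 1. Many vertices have nearly maximal depth

Give each vertex $x$ the label
$$a(x)=N-\varepsilon(x)=N/2-h(x).$$
By Lemma 1, the vertices other than $v$ have distinct nonnegative integer labels. Let $A(t)$ count the vertices other than $v$ with label less than $t$.

Let $t$ be an integer with $1\le t\le N$. By Lemma 1(a), both ends of each of the $t$ longest paths have label less than $t$. Hence
$$t\le\binom{A(t)+1}{2}\le A(t)^2.\tag{2}$$

### Step 2. Each difference of depths occurs few times

Fix $k\ge1$. Call an ordered pair of vertices $(x,y)$ a *$k$-pair* if $h(x)-h(y)=k$, and call $x\wedge y$ its *meet*. We show that there are at most $3b+4$ such pairs.

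Two different $k$-pairs $(x,y)$ and $(x',y')$ satisfy
$$x\wedge y'\ne x'\wedge y.\tag{3}$$
Otherwise (1) would give $d(x,y')=d(x',y)$. If this distance is zero, then $x=y'$ and $x'=y$, so $k=-k$. If it is positive, then $\{x,y'\}=\{x',y\}$, and $x\ne y$ forces the two $k$-pairs to coincide. Both cases are impossible.

Let $m,m'$ be the meets of two $k$-pairs. If neither lies on the path from $c$ to the other, then both sides of (3) equal $m\wedge m'$, a contradiction. So the meets of all $k$-pairs lie on one path starting at $c$.

At most one $k$-pair has its meet at one of its own ends, because such a pair has distance $k$. The meet of any other $k$-pair is $c$ or a vertex of degree at least three. This leaves at most $b+1$ possible meets.

Fix such a meet $m$. For each of these pairs $(x,y)$ with meet $m$, draw an arrow from the component of $T\setminus\{m\}$ containing $x$ to the component containing $y$. No arrow is a loop. By (3), of any two arrows, one starts where the other ends.

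It follows that no two arrows have the same start or the same end. Given one arrow, every other arrow starts at its end or ends at its start, and there is at most one of each kind. So there are at most three arrows at $m$.

The number of $k$-pairs is therefore at most $3(b+1)+1=3b+4$.

### Step 3. Comparing the two counts

Put $K=\lfloor n/2\rfloor$, so that $K^2\le N$ and $n-1\le2K$. For $1\le i\le K$, let
$$s_i=A(iK)-A((i-1)K).$$
Two labels counted by the same $s_i$ differ by one of $1,\dots,K-1$. Step 2 gives $\sum_i\binom{s_i}{2}\le(3b+4)K$. Since $\sum_i s_i\le2K$, we obtain
$$\sum_{i=1}^K s_i^2\le(6b+10)K.\tag{4}$$

By (2), for every $1\le j\le K$,
$$\sum_{i=1}^j s_i\ge\sqrt{jK}\ge\sum_{i=1}^j\frac{\sqrt K}{2\sqrt i}.$$
Let $H=\sum_{i=1}^K1/i$. Summation by parts against the decreasing weights $1/\sqrt i$ gives
$$\sum_{i=1}^K\frac{s_i}{\sqrt i}\ge\frac{\sqrt K}{2}\,H.$$
By the Cauchy–Schwarz inequality, $\sum_i s_i^2\ge KH/4$. Comparing with (4) gives $H\le24b+40$. Finally, $H\ge\log(K+1)>\log(n/2)$, so $n<2e^{24b+40}$. ∎

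A bound on the unweighted diameter, on the number of leaves, or on the number of vertices of degree at least three gives a bound on $b$. Each of these classes therefore contains only finitely many Leech trees.
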